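\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Persuasion and Local Prices]{Persuasion and Local Prices:\\ A Short Proof of Single-Dipped Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolotilin, Corrao, and Wolitzky found conditions on non-linear preferences under which optimal persuasion is \emph{single-dipped} or \emph{single-peaked}. We give a short, self-contained proof of their theorem, in its weak and strict forms and for an arbitrary prior. Differentiating the sender's value at an optimal posterior yields an explicit lower bound on the shadow price of each state (a \emph{local price}). The hypotheses of the theorem make the difference between two local prices convex after a change of variable. One limit of finite problems then supplies both strong duality and the weak form of the theorem. The argument needs no determinants, selection theorems, or infinite-dimensional duality theorems.\\

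\noindent\emph{JEL Classification:} C61, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

Since \citet{RS} and \citet{KG}, a main goal of the theory of persuasion has been to describe which states a sender should pool. For non-linear preferences, a general answer is due to \citet{KCW}, henceforth KCW. Their central result, Theorem 4, says that if two ratios of derivatives of the players' utilities increase in the state, then optimal disclosure is \emph{single-dipped}: a pool of extreme states induces a higher action than any state lying between them. If the ratios decrease, optimal disclosure is \emph{single-peaked}.\footnote{References to KCW's results and proofs follow the November 2023 arXiv version.} KCW also apply this theorem to matching, option pricing, and gerrymandering.

Their proof has many stages. It invokes the duality theorem of \citet{DK}, constructs a bounded multiplier $q(y)$ for every action $y$, and shows that $q$ is differentiable wherever states are pooled. It then derives a twist criterion and, by a theorem of the alternative, a variational criterion. Four lemmas on determinants and signs verify these criteria, with the help of a characterization of aggregate single-crossing. The dipped and peaked cases require different variations. A stability lemma completes the proof.

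This paper proves the whole theorem, including the duality on which it rests, in three short steps.

First, we attach a multiplier to each posterior, by a formula. Adding a little of state $x$ to a posterior $\mu$ is worth a certain amount $p_\mu(x)$ to the sender, which we call the local price. If $\mu$ is used in an optimal signal, its local price lies below the shadow price of every state and equals it on the support of $\mu$. This is just a first-order condition.

Second, local prices are uniformly Lipschitz. With finitely many states, the shadow price is a maximum of local prices, so strong duality for a general prior follows from the Arzel\`a--Ascoli theorem. The same limit reduces the weak form of the theorem to the strict form.

Third, we compare two posteriors. If they induce different actions, a single derivative of the difference between their local prices settles both the dipped and the peaked case. If they induce the same action, we compare a strictly convex or concave function with its chord. No multiplier is ever differentiated.

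The theorem is KCW's, and so are several ingredients of our proof. The formula for the multiplier is in their Theorem 1, whose proof performs our first step for degenerate posteriors. The three inequalities that begin our third step appear in their proof of Theorem 3. They also obtain the weak form by perturbing the sender's utility. Our contribution is to take the first step at every posterior, to derive duality from it, and to replace the twist and variational criteria by the two comparisons above. The only other proof of the general theorem that we know is the authors' earlier one in \citet{KCW22}, which KCW regard as less simple.

The other ideas also have antecedents. The first-order approach and its dual come from \citet{Kolotilin}. A local price is a local utility function in the sense of \citet{Machina}. \citet{DK} identify optimal prices as supergradients and, when the sender's value depends on finitely many moments, as upper envelopes of tangents; for the linear case see \citet{DM} and \citet{DizdarKovac}. Reaching duality through finite problems is familiar in optimal transport (e.g., the proof of Theorem 5.10 in \citealt{Villani}). Finally, as KCW explain, special cases of their theorem correspond to results on gerrymandering \citep{FH} and martingale transport \citep{BJ,BHT}.

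\textbf{Organization.} Section \ref{s:model} sets up the problem. Section \ref{s:opt} introduces local prices and derives duality. Section \ref{s:sd} contains the theorem. Section \ref{s:cs}, which the theorem does not use, recovers KCW's complementary slackness theorem. Section \ref{s:conc} closes with open questions. Complete proofs are in the Appendix.

\section{The Persuasion Problem}\label{s:model}

\subsection{Model}

A state $x\in[0,1]$ is drawn from a prior $\phi$ with support $X$. A receiver takes an action $y\in Y=[0,1]$. His marginal utility of the action is $u(y,x)$, and the sender's utility is $V(y,x)$. A \emph{signal} is a distribution $\tau\in\Delta(\Delta(X))$ of posteriors with mean $\phi$. Spaces of probability measures carry the weak* topology, in which they are compact and metrizable. We write $\E_\mu f=\int f\,\df\mu$, and subscripts on $V$ and $u$ are partial derivatives.

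Four assumptions are in force throughout.\footnote{They follow from KCW's Assumptions 1--4, which also require third derivatives and require both bounds in Assumption \ref{a:int} to be attained.}

\begin{assumption}\label{a:smooth}
$V$ and $u$ are twice continuously differentiable on $[0,1]^2$.
\end{assumption}

\begin{assumption}\label{a:sc}
For all $y\in Y$ and $\mu\in\Delta(X)$, if $\E_\mu u(y,\cdot)=0$ then $\E_\mu u_y(y,\cdot)<0$.
\end{assumption}

\begin{assumption}\label{a:int}
$u(0,x)\geq 0\geq u(1,x)$ for all $x\in[0,1]$.
\end{assumption}

\begin{assumption}\label{a:ord}
$V_y>0$ and $u_x>0$ on $[0,1]^2$.
\end{assumption}

The function $y\mapsto\E_\mu u(y,\cdot)$ has a zero by Assumption \ref{a:int}. Its slope is negative at every zero, so there is only one. This zero is the receiver's action $\gamma(\mu)$. The map $\gamma$ has a closed graph and hence is continuous, as is the sender's value
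\[
W(\mu)=\E_\mu V(\gamma(\mu),\cdot).
\]
The assumptions continue to hold if $X$ is replaced by a non-empty closed subset.

\subsection{Primal and Dual Problems}

A signal is \emph{optimal} if it maximizes $\int W\,\df\tau$. A \emph{price function} is a Lipschitz function $p:X\to\R$ such that
\begin{equation}\label{e:ZP}
\E_\mu p\geq W(\mu)\quad\text{for all }\mu\in\Delta(X).\tag{ZP}
\end{equation}
It is \emph{optimal} if it minimizes $\E_\phi p$ among price functions. Its \emph{contact set} is the compact set
\[
\Lambda_p=\{\mu\in\Delta(X):\E_\mu p=W(\mu)\}.
\]
For every signal $\tau$ and price function $p$,
\begin{equation}\label{e:gap}
\E_\phi p-\int W\,\df\tau=\int\big(\E_\mu p-W(\mu)\big)\,\df\tau(\mu)\geq0.
\end{equation}
The integrand is continuous and non-negative, so the gap is zero iff $\supp(\tau)\subset\Lambda_p$.

\section{Optimality Conditions}\label{s:opt}

\subsection{Local Prices}

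For a posterior $\mu$ with action $y=\gamma(\mu)$, define its \emph{multiplier} and its \emph{local price} by
\begin{equation}\label{e:local}
q_\mu=\frac{\E_\mu V_y(y,\cdot)}{-\E_\mu u_y(y,\cdot)},\qquad
p_\mu(x)=V(y,x)+q_\mu u(y,x)\quad\text{for }x\in[0,1].
\end{equation}
Then $q_\mu>0$ and $\E_\mu p_\mu=W(\mu)$.

\begin{lemma}\label{l:local}
If $p$ is a price function and $\mu\in\Lambda_p$, then $p\geq p_\mu$ on $X$, with equality on $\supp(\mu)$.
\end{lemma}

For intuition, add a small mass of state $x$ to the pool $\mu$. Per unit of mass, the sender earns $V(y,x)$ directly and $q_\mu u(y,x)$ through the change in the action. Since $\mu$ breaks even and no pool is profitable, the sum cannot exceed the cost $p(x)$.

\subsection{Duality by Finite Approximation}

The next lemma approximates the state space and the sender's utility at the same time. For duality alone, one can take $G=0$.

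\begin{lemma}\label{l:dual}
Let $G$ be twice continuously differentiable on $[0,1]^2$. There exist a signal $\tau$ and a price function $p$ with $\int W\,\df\tau=\E_\phi p$. Moreover, $\tau$ can be taken to be a subsequential limit of distributions $\tau_n$, where $\tau_n$ is supported in a contact set for the utility $V^n=V+G/n$ and a finite state space $X_n\subset X$.
\end{lemma}

By \eqref{e:gap}, this $\tau$ and this $p$ are optimal, and every optimal signal is supported in the contact set of every optimal price function.\footnote{The optimal price function is also unique, so one may speak of \emph{the} contact set, as KCW do. Indeed, Lemma \ref{l:local} determines it on $\bigcup_{\mu\in\supp(\tau)}\supp(\mu)$, which is dense in $X$.}

\section{Single-Dipped and Single-Peaked Signals}\label{s:sd}

\subsection{Definitions and Conditions}

Say that $\mu_1$ \emph{straddles} $\mu_2$ if there are states $x_1<x_2<x_3$ with $x_1,x_3\in\supp(\mu_1)$ and $x_2\in\supp(\mu_2)$. We allow $\mu_1=\mu_2$. A set of posteriors is \emph{single-dipped} if $\gamma(\mu_1)\geq\gamma(\mu_2)$ whenever a member $\mu_1$ straddles a member $\mu_2$. It is \emph{strictly single-dipped} if this inequality is always strict. Reversing the inequality defines \emph{(strictly) single-peaked} sets. A signal has one of these properties if its support does.

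KCW's conditions concern the ratios
\begin{equation}\label{e:ratios}
\frac{u_{yx}(y,x)}{u_x(y,x)}\qquad\text{and}\qquad\frac{V_{yx}(y_2,x)}{u_x(y_1,x)}.
\end{equation}

\textbf{Condition SD.} \emph{Both ratios are weakly increasing in $x\in[0,1]$, for all $y$ and all $y_2\geq y_1$.}

\textbf{Condition SP.} \emph{Both ratios are weakly decreasing in $x\in[0,1]$, for all $y$ and all $y_2\leq y_1$.}

Either condition holds \emph{strictly} if, in addition, one of the two ratios is strictly monotone for all the indicated actions.

\subsection{Comparing Local Prices}

\begin{lemma}\label{l:strict}
If SD (SP) holds strictly, then the contact set of every price function is strictly single-dipped (-peaked).
\end{lemma}

By Lemma \ref{l:local}, each state goes to a pool that values it most. Suppose $\mu_1$ straddles $\mu_2$ and their actions $y_1\neq y_2$ are in the wrong order. Then $\mu_2$ values the middle state weakly more than $\mu_1$ does, and the two outer states weakly less. But under either condition, $p_{\mu_2}-p_{\mu_1}$ is a strictly convex function of $u(y_1,x)$, so this cannot happen.

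If the actions are equal, we merge the two pools and push all the mass to the two extreme states, keeping the action fixed. Lemma \ref{l:local} says that this push leaves the multiplier unchanged, while strict monotonicity in \eqref{e:ratios} says that it does not.

\subsection{Main Theorem}

\begin{theorem}[KCW, Theorem 4]\label{t:main}
If SD (SP) holds, then some optimal signal is single-dipped (-peaked). If it holds strictly, then the contact set of the optimal price function and all optimal signals are strictly single-dipped (-peaked).
\end{theorem}

The second claim is immediate from Lemmas \ref{l:dual} and \ref{l:strict}. For the first, we use Lemma \ref{l:dual} with $G(y,x)=\pm ye^{Kx}$, which makes the condition strict in every approximating problem when $K$ is large.

\section{Complementary Slackness}\label{s:cs}

Theorem \ref{t:main} does not require a multiplier for every action. KCW use one for other purposes, such as their differential equations for negative assortative disclosure. Lemma \ref{l:local} gives a short route to this result too.

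\begin{theorem}[KCW, Theorem 1]\label{t:cs}
For every price function $p$, there is a bounded measurable function $q:Y\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] $p(x)\geq V(y,x)+q(y)u(y,x)$ for all $(y,x)\in Y\times X$.
\item[(ii)] $q(\gamma(\mu))=q_\mu$ for all $\mu\in\Lambda_p$.
\item[(iii)] If $\mu\in\Lambda_p$ is non-degenerate, then $q$ is differentiable at $y=\gamma(\mu)$, and
\[
V_y(y,x)+q(y)u_y(y,x)+q'(y)u(y,x)=0\quad\text{for all }x\in\supp(\mu).
\]
\end{enumerate}
\end{theorem}

KCW's outcome-based dual minimizes $\E_\phi p$ over pairs $(p,q)$ satisfying (i). Integrating (i) gives \eqref{e:ZP}, so $(p,q)$ solves that problem when $p$ is optimal. In the proof, Lemma \ref{l:local} supplies $q$ on $\gamma(\Lambda_p)$. The remaining steps condense KCW's arguments.

\section{Conclusion}\label{s:conc}

Single-dipped and single-peaked disclosure both follow from one first-order condition on posteriors, together with convexity in the variable $u(y,x)$. The same first-order condition yields duality and complementary slackness.

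We leave two questions open. First, the comparison in Lemma \ref{l:strict} uses no bound on the multipliers other than positivity. Bounds derived from \eqref{e:local} would let one ratio in \eqref{e:ratios} compensate for the other, and we do not know how close such conditions come to being necessary. Second, Lemmas \ref{l:local} and \ref{l:dual} do not rely on the order of the states, whereas Lemma \ref{l:strict} does. It remains to find a useful counterpart of that lemma for multidimensional states.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{l:local}}

Fix $x\in X$. Let $y=\gamma(\mu)$, $\mu_t=(1-t)\mu+t\delta_x$, and $y_t=\gamma(\mu_t)$, so that $y_t\to y$ as $t\downarrow0$. Since $\E_\mu u(y,\cdot)=0$,
\[
0=\E_{\mu_t}u(y_t,\cdot)=(1-t)(y_t-y)\big(\E_\mu u_y(y,\cdot)+o(1)\big)+t\,u(y_t,x).
\]
Hence $(y_t-y)/t\to-u(y,x)/\E_\mu u_y(y,\cdot)$. Since $\E_\mu p=\E_\mu V(y,\cdot)$, inequality \eqref{e:ZP} at $\mu_t$ reads
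\[
p(x)\geq V(y_t,x)+(1-t)\,\frac{\E_\mu V(y_t,\cdot)-\E_\mu V(y,\cdot)}{t}.
\]
The right-hand side tends to $p_\mu(x)$, so $p\geq p_\mu$ on $X$. The continuous, non-negative function $p-p_\mu$ has mean zero under $\mu$, so it vanishes on $\supp(\mu)$. \qed

\subsection{Proof of Lemma \ref{l:dual}}

Let $X_n\subset X$ be a finite set that comes within $1/n$ of every point of $X$. For $\mu\in\Delta(X)$, obtain $\mu^n\in\Delta(X_n)$ by moving each state to the nearest point of $X_n$, breaking ties downward. Then $\mu^n\to\mu$. Also, $\phi^n$ has full support on $X_n$, because $X=\supp(\phi)$. Take $n$ large enough that $V^n_y>0$, and define $W^n$, $q^n_\mu$, and $p^n_\mu$ from $V^n$. The map $\gamma$ is unchanged, so $W^n\to W$ uniformly.

\emph{The finite problem.} In finite dimensions, the convex hull of a compact set is compact, and a concave function has a supporting affine function at each relative interior point of its domain \citep[Theorems 17.2 and 23.4]{Rock}. Apply the first fact to the graph of $W^n$ over the simplex $\Delta(X_n)$, and the second to the upper boundary of its convex hull at $\phi^n$. We obtain a finitely supported $\tau_n$ with mean $\phi^n$, and a price function $p_n$ for $(V^n,X_n)$, such that
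\begin{equation}\label{e:finite}
\int W^n\,\df\tau_n=\E_{\phi^n}p_n.
\end{equation}
By \eqref{e:gap}, $\tau_n$ is supported in the contact set of $p_n$. Every point of $X_n$ lies in the support of some $\mu\in\supp(\tau_n)$, so Lemma \ref{l:local} gives
\[
p_n(x)=\max_{\mu\in\supp(\tau_n)}p^n_\mu(x)\quad\text{for all }x\in X_n.
\]
Use this formula to extend $p_n$ to $[0,1]$.

\emph{The limit.} The denominator in \eqref{e:local} does not depend on $n$, and it is continuous and positive on the compact set $\Delta(X)$. Thus $q^n_\mu$ is bounded uniformly in $n$ and $\mu$. The functions $p^n_\mu$, and hence the $p_n$, are therefore uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and compactness of $\Delta(\Delta(X))$, along a subsequence $p_n$ converges uniformly to a Lipschitz function $p$, and $\tau_n$ converges to some $\tau$ with mean $\lim\phi^n=\phi$. Taking limits in $\E_{\mu^n}p_n\geq W^n(\mu^n)$ gives \eqref{e:ZP}. Taking limits in \eqref{e:finite} gives $\int W\,\df\tau=\E_\phi p$. \qed

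\subsection{Proof of Lemma \ref{l:strict}}

Let $\mu_1,\mu_2\in\Lambda_p$, let $\mu_1$ straddle $\mu_2$ at $x_1<x_2<x_3$, and write $y_i=\gamma(\mu_i)$. We must exclude two cases.

\emph{Case 1: $y_2>y_1$ under SD, or $y_2<y_1$ under SP.} Let $D=p_{\mu_2}-p_{\mu_1}$ on $[0,1]$. By Lemma \ref{l:local},
\[
D(x_1)\leq0,\qquad D(x_2)\geq0,\qquad D(x_3)\leq0.
\]
By the mean value theorem, $D'(s)\geq0\geq D'(s')$ for some $s<x_2<s'$. However,
\[
\frac{D'(x)}{u_x(y_1,x)}=\int_{y_1}^{y_2}\frac{V_{yx}(y,x)}{u_x(y_1,x)}\,\df y
+q_{\mu_2}\exp\left(\int_{y_1}^{y_2}\frac{u_{yx}(y,x)}{u_x(y,x)}\,\df y\right)-q_{\mu_1},
\]
since the exponential equals $u_x(y_2,x)/u_x(y_1,x)$. Under SD the integrands increase in $x$. Under SP they decrease, and the integrals run backward. Either way, both integrals increase in $x$, and one does so strictly. As $q_{\mu_2}>0$, the function $D'/u_x(y_1,\cdot)$ is strictly increasing. This contradicts $D'(s)\geq0\geq D'(s')$.

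\emph{Case 2: $y_1=y_2=y$.} The posterior $\mu=(\mu_1+\mu_2)/2$ also induces $y$, so $W(\mu)=(W(\mu_1)+W(\mu_2))/2$ and $\mu\in\Lambda_p$. Let $a$ and $b$ be the least and greatest points of its support. Then $a<x_2<b$, so $\mu((a,b))>0$. Since $u(y,\cdot)$ is strictly increasing with mean zero, $u(y,a)<0<u(y,b)$.

Let $\eta$ be the posterior with support $\{a,b\}$ that induces $y$. By Lemma \ref{l:local}, $\E_\eta p=\E_\eta p_\mu=W(\eta)$, so $\eta\in\Lambda_p$. The same lemma now gives $p_\eta(b)=p(b)=p_\mu(b)$, so $q_\eta=q_\mu$. By \eqref{e:local}, the function $h=V_y(y,\cdot)+q_\mu u_y(y,\cdot)$ therefore satisfies
\begin{equation}\label{e:h}
\E_\mu h=0=\E_\eta h.
\end{equation}
Write $h(x)=H(u(y,x))$. Then
\[
H'(u(y,x))=\frac{V_{yx}(y,x)}{u_x(y,x)}+q_\mu\frac{u_{yx}(y,x)}{u_x(y,x)},
\]
so $H$ is strictly convex under SD and strictly concave under SP. Let $L$ be the affine function that agrees with $H$ at $u(y,a)$ and $u(y,b)$. The difference $L(u(y,\cdot))-h$ vanishes at $a$ and $b$ and has a constant strict sign on $(a,b)$. Hence
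\[
\E_\mu h\neq\E_\mu L(u(y,\cdot))=L(0)=\E_\eta L(u(y,\cdot))=\E_\eta h,
\]
contradicting \eqref{e:h}. \qed

\subsection{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:dual} and \eqref{e:gap}, an optimal price function exists, and its contact set contains the support of every optimal signal. Lemma \ref{l:strict} gives the strict claim.

For the weak claim, fix $K>\max(|u_{xx}|/u_x)$. Take $G=ye^{Kx}$ under SD and $G=-ye^{Kx}$ under SP. Replacing $V$ by $V^n=V+G/n$ adds $\pm Ke^{Kx}/(n\,u_x(y_1,x))$ to the second ratio in \eqref{e:ratios}. By the choice of $K$, the function $e^{Kx}/u_x(y_1,x)$ is strictly increasing in $x$, so $V^n$ satisfies the condition strictly. By Lemmas \ref{l:dual} and \ref{l:strict}, some optimal signal $\tau$ is a limit of single-dipped (-peaked) distributions $\tau_n$.

Each point in the support of a weak* limit is a limit of points in the supports of the approximating measures, because each of its open neighborhoods eventually has positive measure. Let $\mu_1,\mu_2\in\supp(\tau)$, with $\mu_1$ straddling $\mu_2$ at $x_1<x_2<x_3$. This fact gives $\mu_{i,n}\in\supp(\tau_n)$ with $\mu_{i,n}\to\mu_i$. Applied again, to $x_1$, $x_2$, and $x_3$, it shows that $\mu_{1,n}$ straddles $\mu_{2,n}$ for large $n$. Thus $\gamma(\mu_{1,n})\geq(\leq)\,\gamma(\mu_{2,n})$, and continuity yields $\gamma(\mu_1)\geq(\leq)\,\gamma(\mu_2)$. \qed

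\subsection{Proof of Theorem \ref{t:cs}}

\emph{Actions in $\gamma(\Lambda_p)$.} Suppose distinct $\mu,\eta\in\Lambda_p$ both induce $y$. One of them, say $\mu$, is non-degenerate, so $u(y,\cdot)$ takes both signs on $\supp(\mu)$. On that set $(q_\eta-q_\mu)u(y,\cdot)=p_\eta-p\leq0$, so $q_\eta=q_\mu$. Thus (ii) defines $q$ on the compact set $\gamma(\Lambda_p)$. There $q$ has a compact graph, so it is continuous and bounded, and it satisfies (i) by Lemma \ref{l:local}.

\emph{Other actions.} Let $r(y,x)=(p(x)-V(y,x))/u(y,x)$ whenever $u(y,x)\neq0$. For $y\notin\gamma(\Lambda_p)$, set
\[
q(y)=\sup\big(\{0\}\cup\{r(y,x):x\in X,\ u(y,x)<0\}\big).
\]
This expression is lower semicontinuous in $y$, hence measurable. To bound it, write $z=\gamma(\delta_x)$ and
\[
m(y,x)=-\int_0^1u_y(z+t(y-z),x)\,\df t.
\]
The function $m$ is continuous on $Y\times X$. It equals $u(y,x)/(z-y)>0$ if $y\neq z$ and $-u_y(z,x)>0$ if $y=z$, so $\min m>0$. By \eqref{e:ZP}, $p(x)\geq V(z,x)$. If $u(y,x)<0$, then $y>z$ and
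\[
r(y,x)\leq\frac{V(y,x)-V(z,x)}{(y-z)\,m(y,x)}\leq\frac{\max V_y}{\min m}.
\]
So $q$ is bounded.

Where $u(y,x)<0$, (i) holds by construction. If $u(y,x')\geq0$, then $y\leq\gamma(\delta_{x'})$, so $p(x')\geq V(y,x')$. This gives (i) when $u(y,x')=0$, and it gives $r(y,x')\geq0$ when $u(y,x')>0$. In the latter case, take any $x\in X$ with $u(y,x)<0$. Inequality \eqref{e:ZP} at the posterior on $\{x,x'\}$ that induces $y$ says that $r(y,x')\geq r(y,x)$. Hence $r(y,x')\geq q(y)$, which is (i).

\emph{Differentiability.} Let $\mu\in\Lambda_p$ be non-degenerate, with action $y$ and extreme states $a<b$. Then $u(y,a)<0<u(y,b)$, so $0<y<1$ by Assumption \ref{a:int}. By (i), $r(\cdot,a)\leq q\leq r(\cdot,b)$ near $y$, and by Lemma \ref{l:local} all three functions agree at $y$. The two bounds are differentiable and touch at an interior point, so they have the same derivative there, and $q$ has this derivative too. Finally, for $x\in\supp(\mu)$, the function $t\mapsto V(t,x)+q(t)u(t,x)$ attains its maximum $p(x)$ at $t=y$. Its first-order condition is (iii). \qed

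\end{document}
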